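\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{thme}{Theorem}[section]
\renewcommand{\thethme}{\arabic{section}.\Alph{thme}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pron}{Proposition}[section]
\newtheorem{Corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{re}{Remark}[section]
\newtheorem{exam}{Example}[section]
\newcommand{\oF}{\overline F}
\newcommand{\oG}{\overline G}
\newcommand{\oH}{\overline H}
\newcommand{\oV}{\overline V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\OS}{\mathcal{OS}}
\newcommand{\OL}{\mathcal{OL}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\large\bf The exact range of the subexponentiality criterion for product convolution}
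\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\small\bf Abstract}\end{center}

{\small
Let $H$ be the distribution of the product of independent nonnegative random variables with distributions $F$ and $G$. Xu, Cheng, Wang and Cheng proved that, for subexponential $F$, the distribution $H$ is subexponential exactly when a condition of Tang on the atoms of $F$ holds. We determine the largest class of unbounded distributions $F$, closed under tail equivalence, for which this criterion is valid with every unbounded $G$. The class is described by three independent conditions on $F$. It contains all subexponential and convolution equivalent distributions, as well as long-tailed distributions that are not subexponential. We also solve a dual problem: for unbounded $G$, the criterion is valid for every unbounded $F$ that is long-tailed or in the Gumbel max-domain of attraction if and only if $G$ is generalized subexponential. An application to finite-time ruin probabilities is included.

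\medskip
{\it Keywords:} product convolution; subexponential distribution; generalized subexponential distribution; unbounded multiplier; ruin probability

\medskip
{\it AMS 2020 Subject Classification:} Primary 60E05, secondary 60G70, 62E20.}

\section{Introduction and main results}

A claim $X\ge0$, discounted by an independent random factor $Y\ge0$, has present value $XY$. We write $F$, $G$ and $H$ for the distributions of $X$, $Y$ and $XY$; the last is known as the product convolution of the first two. The question of when $H$ is subexponential goes back to Cline and Samorodnitsky (1994), and Xu et al.\ (2018) settled it for subexponential $F$. An unbounded multiplier, however, can create subexponentiality as well as preserve it. In this paper we find how far the premise on $F$ can be relaxed.

We first fix notation. Limits are taken as $x\to\infty$ unless another variable is indicated. For a finite measure $V$ on $[0,\infty)$, put $\oV(x)=V(x,\infty)$, and let $D[V]$ be the set of its positive atoms. We call $V$ \emph{unbounded} if $\oV(x)>0$ for all $x$. The relation $f\sim g$ stands for $f/g\to1$, and $f\asymp g$ for $f=O(g)$ together with $g=O(f)$. The pairs $(X_1,Y_1)$ and $(X_2,Y_2)$ are independent copies of $(X,Y)$.

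The following classes consist of unbounded distributions $V$ on $[0,\infty)$. For $\gamma\ge0$, we write $V\in\cL(\gamma)$ if $\oV(x-t)\sim e^{\gamma t}\oV(x)$ for every $t$. Here $x$ and $t$ range over all real numbers; no lattice convention is used. If in addition
$$\overline{V^{*2}}(x)/\oV(x)\to2\int e^{\gamma y}\,V(dy)<\infty,$$
then $V$ belongs to the convolution equivalent class $\cS(\gamma)$. The long-tailed class is $\cL=\cL(0)$ and the subexponential class is $\cS=\cS(0)$; see Foss et al.\ (2013). The generalized subexponential class $\OS$ of Kl\"uppelberg (1990) and the class $\OL$ of Shimura and Watanabe (2005) are defined by
$$\overline{V^{*2}}(x)=O\big(\oV(x)\big)\qquad\text{and}\qquad\oV(x-1)=O\big(\oV(x)\big),$$
respectively. We call $V$ \emph{positively decreasing} if $\limsup\oV(sx)/\oV(x)<1$ for some $s>1$. Finally, an unbounded $V$ lies in the Gumbel max-domain of attraction if, for some positive function $a(\cdot)$,
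\begin{equation}\label{gumbel}
\oV\big(x+ua(x)\big)/\oV(x)\to e^{-u}\quad\text{for every real }u.
\end{equation}
This covers $\cL(\gamma)$ for $\gamma>0$, and the half-normal, lognormal and Weibull distributions.

We turn to earlier work. For $F\in\cS$, Cline and Samorodnitsky (1994) proved that $H\in\cS$ when $Y$ is bounded and not degenerate at zero, and gave sufficient conditions when $Y$ is unbounded. Tang (2006) reduced these conditions, for positively decreasing $F\in\cS$, to
\begin{equation}\label{light}
\oG(x/b)=o\big(\oH(x)\big)\quad\text{for every }b>0.
\end{equation}
Tang (2008) obtained $H\in\cS$ for $F\in\cS(\gamma)$ and unbounded $G$ under additional technical assumptions, and Liu and Tang (2010) treated two Weibull-type factors. The known necessary and sufficient conditions are expressed through
\begin{equation}\label{T}
\oG(x/d)-\oG\big((x+1)/d\big)=o\big(\oH(x)\big)\quad\text{for every }d\in D[F],
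\end{equation}
which is understood to hold when $D[F]$ is empty.

\begin{thme}[Tang (2008)]\label{thmA}
If $F\in\cL(\gamma)$ for some $\gamma\ge0$ and $G$ is unbounded, then $H\in\cL$ is equivalent to \eqref{T}.
\end{thme}

\begin{thme}[Xu et al.\ (2018)]\label{thmB}
If $F\in\cS$ and $Y$ is not degenerate at zero, then $H\in\cS$ is equivalent to \eqref{T}.
\end{thme}

Later papers weakened the premise but reached weaker conclusions. Cui et al.\ (2019) proved $H\in\cL$ for certain $F\in\OL$ under Weibull-type bounds on both tails. Mikutavi\v{c}ius and \v{S}iaulys (2023), improving on Konstantinides et al.\ (2022), showed that $F\in\OS$ implies $H\in\OS$ whenever $Y$ is not degenerate at zero.

Xu et al.\ (2018) suggested that \eqref{T} might characterize $H\in\cS$ under other premises. For this the multiplier must be unbounded, since $Y\equiv1$ satisfies \eqref{T} and gives $H=F$. To describe the optimal premise, put
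$$\Delta_F(t,\eps)=P(X_1\le t<X_1+\eps X_2).$$

\begin{defin}
An unbounded distribution $F$ belongs to the class $\cM$ if the following three conditions hold.
\begin{itemize}
\item[(M1)] $F\in\OS$.
\item[(M2)] $\oF(x_n+1)/\oF(x_n)\to1$ along every sequence $x_n\to\infty$ such that $\sup_n\oF(x_n/s)/\oF(x_n)<\infty$ for each $s\ge1$.
\item[(M3)] For every $\delta>0$ there is $A\ge1$ such that
\begin{equation}\label{M3}
\Delta_F(t,\eps)\le\delta\oF(t)+A\oF\Big(\frac{t}{A\eps}\Big)\quad\text{for all }t\ge A\text{ and }0<\eps\le1/A.
\end{equation}
\end{itemize}
\end{defin}

Condition (M2) asks $F$ to be long-tailed only where its tail varies dominatedly. It holds if $F\in\cL$, and it is vacuous if $\oF(sx)=o(\oF(x))$ for some $s>1$. Inequality \eqref{M3} can be rewritten as
$$P(X_1+\eps X_2>t)\le(1+\delta)P(X_1>t)+AP(A\eps X_2>t),$$
a tail analogue of $(a+b)^p\le(1+\delta)a^p+Ab^p$. Our main result is the following.

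\begin{thm}\label{thm1}
Let $F$ be unbounded.

(i) If $F\in\cM$, then for every unbounded $G$,
$$H\in\cS\iff H\in\cL\iff\eqref{T}\text{ holds}.$$

(ii) If $F\notin\cM$, then there are a distribution $F_0$ with $\overline{F_0}\sim\oF$ and an unbounded $G$ such that the pair $(F_0,G)$ satisfies \eqref{T}, but its product convolution is not subexponential. One can take $F_0=F$ if $F$ is continuous, or if $F$ violates (M1) or (M2).
\end{thm}

\begin{pron}\label{pron1}
(i) $\cS\subset\cM$.

(ii) If $F\in\cM$ and $\overline{F_0}\sim\oF$, then $F_0\in\cM$.

(iii) If $F\in\OS$ is positively decreasing, then (M3) is equivalent to
\begin{equation}\label{uc}
\lim_{h\downarrow0}\limsup_{x\to\infty}\oF(x-h)/\oF(x)=1.
\end{equation}
\end{pron}

Thus $\cM$ is the largest class of unbounded distributions that is closed under tail equivalence and on which the criterion of Theorem \ref{thmB} is valid for all unbounded $G$. In particular, \emph{a continuous unbounded $F$ gives $H\in\cS$ for every unbounded $G$ if and only if $F\in\cM$.} In the setting of Theorem \ref{thmA} the answer usually reduces to (M1).

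\begin{Corol}\label{cor1}
Suppose that $F\in\cL(\gamma)$ for some $\gamma>0$, or that $F\in\cL$ is positively decreasing. Then the equivalence of $H\in\cS$ and \eqref{T} holds for every unbounded $G$ if and only if $F\in\OS$. In particular, it holds for every $F\in\cS(\gamma)$, $\gamma>0$.
\end{Corol}

\begin{re}
(i) Theorem \ref{thm1}(i) contains the unbounded case of Theorem \ref{thmB}; the bounded case is the result of Cline and Samorodnitsky quoted above. Our proof uses neither Theorem \ref{thmA} nor Theorem \ref{thmB}.

(ii) The extension is strict even among long-tailed distributions. Section 3 shows that
$$\cS\subsetneq\cL\cap\cM\subsetneq\cL\cap\OS,$$
and that none of (M1)--(M3) follows from the other two.
\end{re}

Next we consider the dual question: for which multipliers may the subexponentiality of $F$ be replaced by a long tail alone? We allow a wider family of $F$, namely those for which, given any $\delta>0$, there is $A\ge1$ such that
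\begin{equation}\label{R}
F(v,v+h]\le\delta\oF(v-Ah)\quad\text{for all }v\ge A\text{ and }0<h\le1.
\end{equation}

\begin{thm}\label{thm2}
Let $G$ be unbounded.

(i) Suppose $G\in\OS$. Let $F$ be an unbounded distribution that is long-tailed, or lies in the Gumbel max-domain of attraction, or more generally satisfies \eqref{R}. Then $H\in\cS$ if and only if \eqref{T} holds.

(ii) If $G\in\OS$ and $F\in\OL$, then $H\in\cS$ if and only if $H\in\cL$.

(iii) If $G\notin\OS$, then there is a continuous $F\in\cL$ for which $H\notin\OS$, and hence $H\notin\cS$.
\end{thm}

Parts (i) and (iii) characterize $\OS$ as the class of unbounded multipliers that turn every continuous long-tailed distribution into a subexponential one. The next consequence has no condition involving $H$, and neither factor needs to be subexponential.

\begin{Corol}\label{cor2}
If $F\in\cL(\alpha)$ and $G\in\cL(\beta)$ for some $\alpha,\beta\ge0$, and at least one of them belongs to $\OS$, then $H\in\cS$.
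\end{Corol}

These results are proved in Section 2. Section 3 contains the examples and a counterpart of Theorem \ref{thm1} for the class $\cL$. Section 4 treats ruin probabilities.

\section{Proofs}

In this section $F$ and $G$ are unbounded. Independence gives, for all $x,c>0$,
\begin{equation}\label{basic}
\oF(x/c)\le\oH(x)/\oG(c)\qquad\text{and}\qquad\oG(x/c)\le\oH(x)/\oF(c).
\end{equation}
For $V\in\OS$ we put $C_V=\sup_t\overline{V^{*2}}(t)/\oV(t)<\infty$.

\subsection{Proof of Theorem \ref{thm1}(i)}

Three lemmas reduce the problem to events on which the factors involved are all large.

\begin{lemma}\label{lem1}
If $F$ satisfies (M2), then $F(x,x+h]=o\big(\oH(cx)\big)$ for all $c,h>0$.
\end{lemma}

\begin{proof}
Covering $(x,x+h]$ by unit intervals, we may assume $h=1$. If the claim fails, there are $\eta>0$ and $x_n\to\infty$ such that
$$F(x_n,x_n+1]\ge\eta\oH(cx_n)\ge\eta\oG(cs)\oF(x_n/s)\quad\text{for all }s\ge1.$$
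The left side is at most $\oF(x_n)$, so (M2) applies to $(x_n)$. Hence the left side is $o(\oF(x_n))$, which contradicts the inequality with $s=1$.
\end{proof}

The treatment of atoms in the next lemma is modelled on Tang's Theorem \ref{thmA}.

\begin{lemma}\label{lem2}
If $H\in\cL$, then \eqref{T} holds. Conversely, suppose that \eqref{T} and (M2) hold and that
\begin{equation}\label{Lcond}
\lim_{B\to\infty}\limsup_{x\to\infty}\frac{P(x<XY\le x+1,\ X\wedge Y>B)}{\oH(x)}=0.
\end{equation}
Then $H\in\cL$.
\end{lemma}

\begin{proof}
The first assertion follows from $H(x,x+1]\ge F\{d\}\,G\big(x/d,(x+1)/d\big]$.

For the converse, fix $B>0$. We have
$$P(x<XY\le x+1,\ Y\le B)=\int_{(0,B]}F\big(x/y,(x+1)/y\big]\,G(dy).$$
For each fixed $y$ the integrand is $o(\oH(x))$ by Lemma \ref{lem1}, and by \eqref{basic} it is at most $\oH(x)/\oG(B)$. By dominated convergence the integral is $o(\oH(x))$.

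Now let $\eta>0$, and let $D$ be the finite set of $d>0$ with $F\{d\}\ge\eta$. Every atom of the restriction of $F$ to $(0,B]\setminus D$ has mass less than $\eta$. By compactness, there is $\ell>0$ such that this restriction gives mass at most $\eta$ to each interval of length at most $\ell$. On the event $\{x<XY\le x+1,\ X\le B\}$ we have $Y>x/B$, and, given $Y$, the variable $X$ lies in an interval of length $1/Y<B/x$. So for $x\ge B/\ell$,
\begin{align*}
P(x<XY\le x+1,\ X\le B)&\le\sum_{d\in D}G\big(x/d,(x+1)/d\big]+\eta\oG(x/B)\\
&\le o\big(\oH(x)\big)+\eta\oH(x)/\oF(B).
\end{align*}
As $\eta$ is arbitrary, this probability is also $o(\oH(x))$. Letting $B\to\infty$ and using \eqref{Lcond}, we obtain $H(x,x+1]=o(\oH(x))$, that is, $H\in\cL$.
\end{proof}

\begin{lemma}\label{lem3}
Suppose that $F\in\OS$ and that, for every $K\ge1$,
\begin{equation}\label{cross}
\lim_{B\to\infty}\limsup_{x\to\infty}\frac{P(X_1Y_1+KX_2>x,\ X_1\wedge X_2\wedge Y_1>B)}{\oH(x)}=0.
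\end{equation}
Then, with $Z_i=X_iY_i$,
\begin{equation}\label{J}
\lim_{M\to\infty}\limsup_{x\to\infty}\frac{P(Z_1+Z_2>x,\ Z_1\wedge Z_2>M)}{\oH(x)}=0.
\end{equation}
Consequently, $H\in\cS$ if and only if $H\in\cL$.
\end{lemma}

Relation \eqref{J} says that $H$ belongs to the class $\mathcal J$ of Beck et al.\ (2015), and the last assertion is their identity $\mathcal J\cap\cL=\cS$. The first step below, in which both multipliers are replaced by the larger one, also occurs in Xu et al.\ (2018).

\begin{proof}
Fix $B\ge K\ge1$ and $M\ge KB$, and let $\Omega_x$ be the event in \eqref{J}. First,
$$P(\Omega_x,\ Y_1\ge Y_2>K)\le\oG(K)P\big((X_1+X_2)Y_1>x\big)\le C_F\oG(K)\oH(x).$$
By symmetry,
\begin{equation}\label{split}
P(\Omega_x)\le2C_F\oG(K)\oH(x)+2P(\Omega_x,\ Y_2\le K).
\end{equation}
On $\Omega_x\cap\{Y_2\le K\}$ we have $X_2>B$. If also $X_1\wedge Y_1>B$, then the event in \eqref{cross} occurs. Otherwise $X_i\wedge Y_i\le B$ for both $i=1,2$, while one of $Z_1,Z_2$ exceeds $x/2$ and the other exceeds $M$. By independence and \eqref{basic}, this second possibility has probability at most
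$$2\oH(M)\Big(\oF\Big(\frac{x}{2B}\Big)+\oG\Big(\frac{x}{2B}\Big)\Big)\le2\oH(M)\Big(\frac1{\oG(2B)}+\frac1{\oF(2B)}\Big)\oH(x).$$
Divide \eqref{split} by $\oH(x)$ and let $x$, $M$, $B$ and $K$ tend to infinity, in this order. This proves \eqref{J}. Finally,
$$2\oH(x)-\oH(x)^2\le\overline{H^{*2}}(x)\le2\oH(x-M)+P(\Omega_x),$$
so \eqref{J} and $H\in\cL$ give $H\in\cS$. The converse holds because $\cS\subset\cL$.
\end{proof}

Now let $F\in\cM$. By Lemmas \ref{lem2} and \ref{lem3}, it suffices to verify \eqref{Lcond} and \eqref{cross}. Fix $\delta>0$ and $K\ge1$, take $A$ from (M3), and let $B\ge AK$.

For \eqref{Lcond}, note that restricting to $X_2>1$ gives
\begin{equation}\label{inc}
\oF(1)\,F(t-\eps,t]\le\Delta_F(t,\eps).
\end{equation}
Condition on $Y=y>B$, and put $t=(x+1)/y$ and $\eps=1/y$. The event in \eqref{Lcond} is empty unless $t>B$. In that case, by \eqref{inc} and \eqref{M3}, its conditional probability is at most $\big(\delta\oF(x/y)+A\oF(x/A)\big)/\oF(1)$. Integrating over $y>B$ and using \eqref{basic}, we bound the ratio in \eqref{Lcond} by
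$$\frac1{\oF(1)}\Big(\delta+\frac{A\oG(B)}{\oG(A)}\Big).$$

For \eqref{cross}, condition on $Y_1=y>B$, and put $t=x/y$ and $\eps=K/y$. Separating $X_1>t$ from $B<X_1\le t$, we bound the conditional probability by
$$\oF(B)\oF(t)+\Delta_F(t,\eps)\mathbf 1(t>B)\le\big(\oF(B)+\delta\big)\oF(x/y)+A\oF\Big(\frac{x}{AK}\Big).$$
Hence the ratio in \eqref{cross} is at most
$$\oF(B)+\delta+\frac{A\oG(B)}{\oG(AK)}.$$
In both bounds let $B\to\infty$ and then $\delta\downarrow0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm1}(ii)}

All our multipliers are discrete, with $P(Y=y_n)=p_n>0$ for $n\ge0$, where
$$y_0=1,\qquad p_1\le1/4,\qquad y_n\ge y_{n-1}+1\quad\text{and}\quad p_{n+1}\le p_n/2\quad(n\ge1),$$
and $p_0=1-\sum_{n\ge1}p_n\ge1/2$. We use two observations.

First, \eqref{T} holds whenever
\begin{equation}\label{small}
p_n\le\oF(ny_n)/n\quad\text{for all }n\ge1.
\end{equation}
Indeed, if $y_{n-1}\le x/d<y_n$ and $n\ge d$, then $\oG(x/d)\le2p_n\le2\oF(x)/n\le4\oH(x)/n$.

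Second, in Cases 2--4 we choose $y_n$, $p_n$ and a number $t_n\ge1$ at stage $n$, subject to $p_n\le\rho_n$, where $\rho_1=1/4$ and $\rho_{n+1}=p_n\oF(t_n)/2$. Then $\sum_{k>n}p_k\le p_n\oF(t_n)$. So at the points $x_n=t_ny_n\to\infty$,
\begin{equation}\label{upper}
\oH(x_n)\le\oF(x_n/y_{n-1})+2p_n\oF(t_n).
\end{equation}

\emph{Case 1: (M2) fails.} There are $\eta>0$ and $u_k\to\infty$ such that $F(u_k,u_k+1]\ge\eta\oF(u_k)$, and such that $c(s)=\sup_k\oF(u_k/s)/\oF(u_k)$ is finite for all $s\ge1$. Take $y_n=n+1$, and for $n\ge1$ take $p_n$ so small that \eqref{small} holds and $p_nc(y_n)\le2^{-n}$. Then
$$\oH(u_k)\le2\oF(u_k)\qquad\text{and}\qquad H(u_k,u_k+1]\ge\eta\oF(u_k)/2.$$
Thus $H\notin\cL$.

\emph{Case 2: (M1) fails.} Take $y_n=n+1$ and $p_n=\rho_n\oF(ny_n)/n$, so that \eqref{small} holds. Then choose $t_n$ with $\overline{F^{*2}}(t_n)\ge np_n^{-2}\oF(t_n)$. By \eqref{upper}, $\oH(x_n)\le2\oF(t_n)$, whereas
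$$\overline{H^{*2}}(x_n)\ge p_n^2\overline{F^{*2}}(t_n)\ge n\oF(t_n).$$
Thus $H\notin\OS$.

\emph{Case 3: (M2) holds, and for some $\eta>0$ there are arbitrarily large $t$ with $F\{t\}\ge\eta\oF(t)$.} At such points $\oF(t-1)\ge(1+\eta)\oF(t)$. So (M2) forces $\liminf_{u\to\infty}\oF(su)/\oF(u)=0$ for some $s>1$. At stage $n$, choose such an atom $t_n\ge sny_{n-1}$, and then choose $y_n\ge y_{n-1}+1$ with
$$\oF(sny_n)/\oF(ny_n)\le\rho_n\oF(t_n)/n.$$
Put $p_n=\rho_n\oF(ny_n)/n$. Then \eqref{small} holds and $\oF(x_n/y_{n-1})\le\oF(sny_n)\le p_n\oF(t_n)$. By \eqref{upper},
$$H\{x_n\}\ge\eta p_n\oF(t_n)\ge\eta\oH(x_n)/3.$$
Thus $H\notin\cL$.

\emph{Case 4: $F$ is continuous and (M3) fails for some $\delta>0$.} Here \eqref{T} is vacuous. At stage $n$, put $p_n=\rho_n$ and $A=\max\{y_{n-1}+1,1/p_n\}$. Choose $t_n\ge A$ and $\eps_n\le1/A$ violating \eqref{M3}, and put $y_n=1/\eps_n$. Thus
$$\Delta_n:=\Delta_F(t_n,\eps_n)>\delta\oF(t_n)+A\oF(x_n/A).$$
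It follows that $\oF(x_n)\le\oF(x_n/y_{n-1})\le p_n\Delta_n\le\Delta_n/2$, and \eqref{upper} gives
\begin{equation}\label{case4}
\oH(x_n)\le(1+2/\delta)p_n\Delta_n.
\end{equation}
On the event
$$\{Y_1=y_n,\ Y_2=1,\ X_1\le t_n<X_1+\eps_nX_2,\ X_2\le x_n\},$$
neither $X_1Y_1$ nor $X_2Y_2$ exceeds $x_n$, but their sum does. This event has probability at least $p_np_0(\Delta_n-\oF(x_n))\ge p_n\Delta_n/4$. Therefore
$$\liminf_{n\to\infty}\frac{\overline{H^{*2}}(x_n)}{\oH(x_n)}\ge2+\frac1{4(1+2/\delta)},$$
and $H\notin\cS$.

Cases 1, 2 and 4 prove the last sentence of (ii). If $F\notin\cM$ is covered by none of Cases 1--3, then $F\{x\}=o(\oF(x))$, so the jumps of $R=-\log\oF$ tend to zero. For each integer $k\ge1$, let $j_k$ be the largest jump of $R$ in $(k,k+1]$. By compactness, this interval can be cut into finitely many pieces on each of which $R$ increases by at most $j_k+1/k$. Let $R_0$ interpolate $R$ linearly between the cut points, and let it be linear on $[0,1]$ with $R_0(0)=0$. Then $\overline{F_0}=e^{-R_0}$ defines a continuous distribution with $\overline{F_0}\sim\oF$. By Proposition \ref{pron1}(ii), whose proof below is independent of this one, $F_0\notin\cM$. One of Cases 1, 2 and 4 now applies to $F_0$. \hfill$\Box$

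\subsection{Proof of Theorem \ref{thm2}}

Every long-tailed distribution clearly satisfies \eqref{R}. Suppose $F$ satisfies \eqref{gumbel}, and let $v$ be large. If $h\le\delta a(v)/2$, then
$$F(v,v+h]\le\big(1-e^{-\delta/2}+o(1)\big)\oF(v)\le\delta\oF(v).$$
If $h>\delta a(v)/2$ and $A\ge2/\delta^2$, then $\oF(v-Ah)\ge\oF\big(v-a(v)/\delta\big)\ge\oF(v)/\delta$, because $e^{1/\delta}>1/\delta$. So \eqref{R} holds in this case too.

\emph{Parts (i) and (ii).} In both parts, for all $K\ge1$ and $\delta>0$ there is $A\ge1$ such that
\begin{equation}\label{Rweak}
\oF(v)\le A\oF(v+h)+\delta\oF(v-Ah)\quad\text{for all }v\ge A\text{ and }0<h\le K.
\end{equation}
For $F\in\OL$ the first term on the right suffices. Under \eqref{R}, cut $(v,v+h]$ into $\lceil K\rceil$ equal pieces and apply \eqref{R}, with $\delta/\lceil K\rceil$, to each.

We verify \eqref{cross} with the roles of $F$ and $G$ interchanged. Let $B\ge(2A+1)K$ and consider
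$$Q(x)=P(X_1Y_1+KY_2>x,\ Y_1\wedge Y_2\wedge X_1>B).$$
Condition on $Y_1,Y_2>B$, and write $a=Y_1\vee Y_2$ and $b=Y_1\wedge Y_2$. When $X_1>K$ we have $X_1Y_1+KY_2\le aX_1+Kb$. So the conditional probability is at most $\oF(v)$, where $v=\max\{B,(x-Kb)/a\}$. With $h=Kb/a\le K$, we have $v+h\ge x/a$ and
$$(v-Ah)(a+b)\ge(x-Kb)+Bb-2AKb\ge x.$$
Hence \eqref{Rweak} gives $\oF(v)\le A\oF(x/a)+\delta\oF\big(x/(a+b)\big)$. Since $G\in\OS$,
\begin{equation}\label{CG}
P\big(X_1(Y_1+Y_2)>x\big)\le C_G\oH(x).
\end{equation}
Integration therefore yields $Q(x)\le\big(2A\oG(B)+\delta C_G\big)\oH(x)$. Let $B\to\infty$ and then $\delta\downarrow0$. By Lemma \ref{lem3}, $H\in\cS$ if and only if $H\in\cL$. This proves (ii).

To finish (i) we apply Lemma \ref{lem2}. Condition \eqref{R} gives $F(x,x+1]=o(\oF(x/2))$, which implies (M2). For \eqref{Lcond}, take $A$ from \eqref{R} and $B\ge2A+1$. Condition on $Y=y>B$, and put $v=x/y$ and $h=1/y$. The event in \eqref{Lcond} is empty unless $v>B-1\ge2A$. In that case $(v-Ah)(y+1)\ge x+v-2A\ge x$, so
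$$F(v,v+h]\le\delta\oF\big(x/(y+1)\big).$$
By \eqref{CG}, $P(X(Y+1)>x)\le C_G\oH(x)/\oG(1)$. Thus the ratio in \eqref{Lcond} is at most $\delta C_G/\oG(1)$, and (i) follows.

\emph{Part (iii).} We need a lemma on mixtures, which is used again in Section 3.

\begin{lemma}\label{lem4}
Let $F=\sum_n\mu_n$ be a distribution, where each $\mu_n$ is a nonzero measure on $[0,\infty)$ with some finite exponential moment. Suppose that $\lambda_n\downarrow0$ and
$$\overline{\mu_n}(x-u)\le e^{\lambda_nu}\,\overline{\mu_n}(x)\quad\text{for all real }x\text{ and all }u\ge0.$$
Then $F$ is continuous and long-tailed. If moreover, for some constant $C$ and all $n$,
\begin{equation}\label{mix}
\sum_{m<n}\int e^{\lambda_nu}\mu_m(du)\le2\qquad\text{and}\qquad\overline{\mu_n*\mu_n}\le C\,\overline{\mu_n},
\end{equation}
then $F\in\OS$.
\end{lemma}

\begin{proof}
No $\mu_n$ has an atom. For every $k$ and $x\ge0$ we have $\oF(x)\ge\overline{\mu_k}(0)e^{-\lambda_kx}$, so $\overline{\mu_m}(x-1)=o(\oF(x))$ for each fixed $m$. Hence $\limsup\oF(x-1)/\oF(x)\le e^{\lambda_n}$ for every $n$, and $F\in\cL$. Under \eqref{mix},
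\[
\overline{F^{*2}}(x)=\sum_n\overline{\mu_n*\mu_n}(x)+2\sum_n\sum_{m<n}\int\overline{\mu_n}(x-u)\,\mu_m(du)\le(C+4)\oF(x).\qedhere
\]
\end{proof}

Let $G\notin\OS$, and let $U$ be standard exponential and independent of $Y$. We let $F$ be the mixture, with weights $p_n$, of the distributions of $b_n+(n+1)U$, $n\ge0$. By Lemma \ref{lem4}, $F$ is continuous and long-tailed for any positive weights and any $b_n\ge0$.

Start with $b_0=0$ and $p_1=1/4$. Given $b_{n-1}$ and $p_n$, choose $t_n\ge1$ with $\overline{G^{*2}}(t_n)>np_n^{-2}\oG(t_n)$. By right continuity, we can take $t_n$ to be a continuity point of $G$. As $b\to\infty$,
$$P\big((b_{n-1}+nU)Y>bt_n\big)+P\big((b+(n+1)U)Y>bt_n\big)\to\oG(t_n).$$
Choose $b=b_n\ge b_{n-1}+1$ so that the left side is at most $2\oG(t_n)$, and put $p_{n+1}=p_n\oG(t_n)/2$. Finally, let $p_0=1-\sum_{n\ge1}p_n$. The components with index above $n$ have total weight at most $\oG(t_n)$. Hence
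$$\oH(b_nt_n)\le3\oG(t_n),\qquad\overline{H^{*2}}(b_nt_n)\ge p_n^2\overline{G^{*2}}(t_n)\ge n\oG(t_n),$$
and $H\notin\OS$. \hfill$\Box$

\subsection{Proofs of Proposition \ref{pron1} and the corollaries}

(i) Let $F\in\cS$. Conditions (M1) and (M2) are immediate. For fixed $M>0$ and $t>2M$,
\begin{equation}\label{SJ}
P(X_1+X_2>t,\ X_1\wedge X_2>M)\le\overline{F^{*2}}(t)-2F(M)\oF(t)=\big(2\oF(M)+o(1)\big)\oF(t)
\end{equation}
as $t\to\infty$. For $\eps\le1$, distinguish the cases $X_2\le M$, $X_1\wedge X_2>M$ and $X_1\le M$ to get
$$\Delta_F(t,\eps)\le F(t-M,t]+P(X_1+X_2>t,\ X_1\wedge X_2>M)+\oF\big(t/(2\eps)\big).$$
Choosing $M$ with $2\oF(M)<\delta$, we obtain (M3).

(ii) Put $c=\sup_t\overline{F_0}(t)/\oF(t)<\infty$. Then $\overline{F_0^{*2}}\le c^2\overline{F^{*2}}$, which gives (M1) for $F_0$. Condition (M2) is clearly unaffected by tail equivalence. For (M3), let $0<\delta<1/2$ and take $T>0$ with $|\overline{F_0}/\oF-1|\le\delta$ on $[T,\infty)$. Let $X_0$ have distribution $F_0$ and be independent of $X$. For $t\ge2T$,
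\begin{align*}
\Delta_{F_0}(t,\eps)&=E\overline{F_0}(t-\eps X_0)-\overline{F_0}(t)\\
&\le(1+\delta)E\oF(t-\eps X_0)+P(\eps X_0>t/2)-(1-\delta)\oF(t)\\
&=(1+\delta)P(X\le t<X+\eps X_0)+2\delta\oF(t)+\overline{F_0}\big(t/(2\eps)\big)\\
&\le2c\,\Delta_F(t,\eps)+2\delta\oF(t)+\overline{F_0}\big(t/(2\eps)\big).
\end{align*}
Now apply \eqref{M3} for $F$ and the bound $\oF\le2\overline{F_0}$ on $[T,\infty)$. Since $\delta$ is arbitrary, $F_0$ satisfies (M3).

(iii) By iterating the definition of positive decrease, for every $\eta>0$ we find $s>1$ and $u_0$ with $\oF(su)\le\eta\oF(u)$ for $u\ge u_0$. Given $h>0$, let $\eps\le1/s$ be so small that $\oF(h/\eps)\le\eta\oF(u_0)$. Then $\oF(u/\eps)\le\eta\oF(u)$ for all $u\ge h$, and so
$$\Delta_F(t,\eps)=\int_{[0,t]}\oF\big((t-z)/\eps\big)F(dz)\le F(t-h,t]+\eta C_F\oF(t).$$
Taking $h$ and $\eta$ small, we see that \eqref{uc} implies (M3). Conversely, \eqref{M3} and \eqref{inc} give
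$$\oF(1)\limsup_{t\to\infty}\frac{F(t-\eps,t]}{\oF(t)}\le\delta+A\limsup_{t\to\infty}\frac{\oF(t/(A\eps))}{\oF(t)}.$$
By positive decrease, the last term tends to zero as $\eps\downarrow0$. This yields \eqref{uc}. \hfill$\Box$

\begin{proof}[Proof of Corollary \ref{cor1}]
If $F\in\cL(\gamma)$ with $\gamma>0$, then $\oF(2x)=o(\oF(x))$. So under either hypothesis $F$ is positively decreasing and satisfies (M2) and \eqref{uc}. By Proposition \ref{pron1}(iii), $F\in\cM$ if and only if (M1) holds. Now apply Theorem \ref{thm1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
By symmetry, assume $G\in\OS$. Since $G$ satisfies (M2), Lemma \ref{lem1} with $F$ and $G$ interchanged gives $G(x,x+1/d]=o(\oH(dx))$ for every $d>0$. Thus \eqref{T} holds, and Theorem \ref{thm2}(i) applies.
\end{proof}

\section{Discussion}

\subsection{On the class $\cM$}

For $0<p\le1$, let $V_p$ have tail $\overline{V_p}(u)=e^{-u}(1+pu)^{-2}$, $u\ge0$. Its hazard rate lies in $[1,1+2p]$. Hence
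$$\int_0^u\overline{V_p}(u-w)V_p(dw)\le6e^{-u}\int_0^{u/2}\frac{dw}{(1+pu/2)^2(1+pw)^2}\le\frac{24}p\overline{V_p}(u),$$
and therefore
\begin{equation}\label{Vp}
\overline{V_p^{*2}}\le(25/p)\,\overline{V_p}.
\end{equation}
That $\cL\cap\OS$ is larger than $\cS$ follows from Leslie (1989). Our first example shows that Theorem \ref{thm1}(i) reaches such distributions.

\begin{exam}[A long-tailed member of $\cM\setminus\cS$]
Let $p_1=1/4$, $p_{n+1}=e^{-4/p_n}$ and $\kappa=1/\sum_{n\ge1}p_n$. Define
$$\oF(x)=\sum_{n\ge1}\kappa p_n\overline{V_{p_n}}(x/4^n).$$
Lemma \ref{lem4} applies with $\lambda_n=2\cdot4^{-n}$. The first part of \eqref{mix} follows from $\int e^{u/2}V_p(du)\le2$, and the second from \eqref{Vp}. So $F\in\cL\cap\OS$.

For $4^n\le x<4^{n+1}$ we have $\oF(2x)\le e^{-1}\oF(x)+2\kappa p_{n+1}$ and $\oF(x)\ge\kappa p_ne^{-4}/4$. Since $p_{n+1}/p_n\to0$, the distribution $F$ is positively decreasing. By Proposition \ref{pron1}(iii), $F\in\cM$.

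Now put $u=1/p_n$, $x_n=4^nu$ and $V=V_{p_n}$. Then
$$\oF(x_n)\le e^{-4u}+\kappa p_ne^{-u}+2\kappa e^{-4u}=O(p_ne^{-u}).$$
At each $w\in(0,u]$, both the tail and the density of $V$ are at least $e^{-w}/4$. Consequently,
\begin{align*}
P(X_1\vee X_2\le x_n<X_1+X_2)&\ge\kappa^2p_n^2\int_1^u\big(\oV(u-w)-\oV(u)\big)V(dw)\\
&\ge\kappa^2p_n^2(1-e^{-1})(u-1)e^{-u}/16.
\end{align*}
The right side is of order $p_ne^{-u}$, so $F\notin\cS$. Nevertheless $H\in\cS$ for every unbounded $G$.
\end{exam}

In each of the next three examples exactly one of (M1)--(M3) fails. The distributions are continuous, so by Theorem \ref{thm1}(ii) each has an unbounded multiplier with $H\notin\cS$.

\begin{exam}[Only (M1) fails]
For the standard exponential distribution, (M2) is vacuous, and $\Delta_F(t,\eps)\le\eps\oF(t)/(1-\eps)$ for $\eps<1$. But $\overline{F^{*2}}(t)=(1+t)\oF(t)$.
\end{exam}

\begin{exam}[Only (M2) fails]
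Let $F$ have hazard rate $1$ on $\bigcup_{n\ge1}[2^n,2^n+1]$ and $0$ elsewhere. Then $\oF(x)\asymp x^{-1/\log2}$, so $F\in\OS$ and $F$ is positively decreasing. As $\oF(x-h)\le e^h\oF(x)$, Proposition \ref{pron1}(iii) gives (M3). Condition (M2) fails along $x_n=2^n$.
\end{exam}

\begin{exam}[Only (M3) fails]\label{ex4}
We construct $F\in(\cL\cap\OS)\setminus\cM$. Put $q_n=\exp(-3^n)$, so that $q_{n+1}=q_n^3$. Let
$$P(I=n,\ N=k)=\kappa q_n^k/k^2,\qquad n,k\ge1,$$
where $\kappa$ is a normalizing constant, and let $U$ be independent of $(I,N)$ with distribution $V_1$. Define
$$X=b_IN+c_IU,\qquad b_n=n3^{n+1}c_n.$$
Each measure $\mu_n=P(X\in\cdot\,,\,I=n)$ has a finite exponential moment. We can therefore choose positive $c_n\uparrow\infty$ inductively so that
\begin{equation}\label{cn}
E\big[e^{3X/c_n};\ I<n\big]\le2.
\end{equation}
From \eqref{Vp} and $\sum_{0<j<k}j^{-2}(k-j)^{-2}\le14/k^2$ we get $\overline{\mu_n*\mu_n}\le350\kappa\,\overline{\mu_n}$. Lemma \ref{lem4} with $\lambda_n=3/c_n$ shows that $F$ is continuous and belongs to $\cL\cap\OS$.

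Take $\eps_n=1/n$ and $t_n=(1+1/n)b_n$. As $n\to\infty$, each of
$$P(c_nU>b_n/n),\qquad P(I>n),\qquad P(I<n,\ X>b_n)$$
is $O(q_n^3)$; for the last one use \eqref{cn}. Also $P(I=n,\ N\ge k)=O(q_n^k)$ for $k=2,3$. It follows that
$$\oF(t_n)=O(q_n^2)\qquad\text{and}\qquad\oF(3b_n)=O(q_n^3).$$
On the other hand, $b_n<X_1\le t_n$ and $X_2>b_n$ imply $X_1\le t_n<X_1+\eps_nX_2$. Restricting both copies to $I=n$ and $N=1$, we obtain
$$\Delta_F(t_n,\eps_n)\ge\kappa^2q_n^2(1-q_n^3).$$
For any fixed $A$ we have $t_n/(A\eps_n)\ge3b_n$ eventually. Hence, for small $\delta$, no $A$ satisfies \eqref{M3}.
\end{exam}

\begin{re}
For the distribution in Example \ref{ex4}, Theorem \ref{thmA} and the result of Mikutavi\v{c}ius and \v{S}iaulys (2023) give $H\in\cL\cap\OS$ for every unbounded $G$, yet $H$ need not be subexponential. So those two results together do not yield $H\in\cS$. After interchanging the factors, the example also shows that the hypothesis $F\in\OL$ in Theorem \ref{thm2}(ii) cannot be replaced by unboundedness.
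\end{re}

\subsection{On the long-tailed class}

The same arguments give the optimal premise for Theorem \ref{thmA} among continuous distributions. Let (M3$'$) denote condition (M3) with $\Delta_F(t,\eps)$ replaced by $F(t-\eps,t]$. It follows from (M3), by \eqref{inc}, and it also follows from \eqref{uc}.

\begin{thm}\label{thm3}
Let $F$ be unbounded. If (M2) and (M3$'$) hold, then for every unbounded $G$ the relation $H\in\cL$ is equivalent to \eqref{T}. If $F$ is continuous and one of these two conditions fails, then $H\notin\cL$ for some unbounded $G$.
\end{thm}

\begin{proof}
The verification of \eqref{Lcond} in Subsection 2.1 uses only (M3$'$), so the first assertion follows from Lemma \ref{lem2}. If (M2) fails, use Case 1 of Subsection 2.2. If (M3$'$) fails, repeat the construction of Case 4 with $\Delta_n=F(t_n-\eps_n,t_n]$. Then \eqref{case4} still holds, while $H(x_n-1,x_n]\ge p_n\Delta_n$. Hence $H\notin\cL$.
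\end{proof}

\begin{re}
Cui et al.\ (2019) obtain $H\in\cL$ from \eqref{uc} and bounds of the form $e^{-\lambda_1x^\alpha}=o(\oF(x))$, $\oF(x)=o(e^{-\lambda_2x^\alpha})$ and $\oG(x)=o(e^{-\lambda_3x^\alpha})$. These bounds make (M2) vacuous and, by \eqref{basic}, imply \eqref{T}. That result is therefore contained in Theorem \ref{thm3}.
\end{re}

\section{Application}

We apply Theorem \ref{thm1} to the discrete-time risk model of Nyrhinen (1999) and Tang and Tsitsiashvili (2003). The net losses $\xi_1,\xi_2,\dots$ are independent copies of a real random variable $\xi$, and $F$ is the distribution of $\xi^+$. The discount factors $Y_1,Y_2,\dots$ are independent copies of a positive random variable $Y$ with distribution $G$, independent of the losses. With initial capital $x\ge0$, the probability of ruin by time $n$ is
$$\psi(x;n)=P(M_n>x),\qquad M_n=\max_{0\le k\le n}\sum_{i=1}^k\xi_i\prod_{j=1}^iY_j.$$
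Let $H_i$ be the distribution of $\xi_i^+\prod_{j\le i}Y_j$, so that $H_1=H$. Xu et al.\ (2018) state formula \eqref{ruin} below for $F\in\cS$ under \eqref{light}. Both assumptions can be relaxed: $\cS\subsetneq\cM$, and \eqref{light} implies both \eqref{T} and \eqref{light2}.

\begin{thm}
Let $F\in\cM$ and let $G$ be unbounded. Then $M_n$ is subexponential for every $n\ge1$ if and only if \eqref{T} holds. If \eqref{T} holds and
\begin{equation}\label{light2}
\oG(x/b)=o\big(\overline{H_2}(x)\big)\quad\text{for every }b>0,
\end{equation}
then, for every $n\ge1$,
\begin{equation}\label{ruin}
\psi(x;n)\sim\sum_{i=1}^n\overline{H_i}(x).
\end{equation}
\end{thm}

\begin{proof}
Since $M_1$ has distribution $H$, Theorem \ref{thm1} gives the necessity of \eqref{T} and the case $n=1$. For the induction we use the recursion of Tang and Tsitsiashvili (2003): $M_{n+1}$ is distributed as $YW^+$, where $W=\xi+M_n$ and $\xi,Y,M_n$ are independent.

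Assume \eqref{T}, and suppose that the distribution $V$ of $M_n$ is subexponential. Since $\oV\ge\oH$, inequality \eqref{basic} and Lemma \ref{lem1} give, for $x>0$ and each fixed $L>0$,
\begin{equation}\label{FV}
\oF(x)\le\oV(x)/\oG(1)\qquad\text{and}\qquad F(x-L,x]=o\big(\oV(x)\big).
\end{equation}
For $x>2L$, split $\{W>x\}$ into three disjoint parts. Dominated convergence and \eqref{FV} give
\begin{align*}
P(W>x,\ \xi\le L)&=P(\xi\le L)\oV(x)+o\big(\oV(x)\big),\\
P(W>x,\ M_n\le L)&=V(L)\oF(x)+o\big(\oV(x)\big).
\end{align*}
By \eqref{FV}, and by \eqref{SJ} applied to $V$,
$$P(W>x,\ \xi\wedge M_n>L)\le\frac1{\oG(1)}\int_{(L,\infty)}\oV\big(L\vee(x-u)\big)V(du)\le\frac{2\oV(L)+o(1)}{\oG(1)}\oV(x).$$
Letting $L\to\infty$, we find
\begin{equation}\label{W}
P(W>x)\sim\oF(x)+\oV(x).
\end{equation}
By \eqref{FV}, $W^+$ is long-tailed and $P(W>x)\asymp\oV(x)$. A long-tailed distribution whose tail is of the same order as a subexponential tail is itself subexponential (Foss et al.\ (2013), Theorem 3.11). So $W^+$ is subexponential.

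It remains to check \eqref{T} for the pair $(W^+,Y)$. If $D[F]$ is empty, induction shows that neither $M_n$ nor $W$ has a positive atom. Otherwise take $d\in D[F]$ and any $d'>0$, and put $z=dx/d'$. Covering $\big(x/d',(x+1)/d'\big]$ by finitely many intervals of length $1/d$, we see from \eqref{T} that its $G$-measure is $o(\oH(z))$. By \eqref{W},
$$P(YW^+>x)\ge\oG(d'/d)P(W>z)\ge\big(1+o(1)\big)\oG(d'/d)\oH(z).$$
Thus the pair satisfies \eqref{T}, and $M_{n+1}$ is subexponential by Theorem \ref{thm1}(i) and Proposition \ref{pron1}(i).

Finally, suppose that \eqref{ruin} holds for $n$. By \eqref{W}, $P(W>x)\sim T(x):=\oF(x)+\sum_{i\le n}\overline{H_i}(x)$. Given $\delta>0$, choose $b>0$ such that $|P(W>u)-T(u)|\le\delta T(u)$ for $u\ge b$. Then
$$\big|\psi(x;n+1)-ET(x/Y)\big|\le\delta\,ET(x/Y)+(n+1)\oG(x/b).$$
Since $ET(x/Y)=\sum_{i\le n+1}\overline{H_i}(x)\ge\overline{H_2}(x)$, condition \eqref{light2} yields \eqref{ruin} for $n+1$.
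\end{proof}

\end{document}
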